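\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theom}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\zsh}{\zeta^{\sharp,\mathfrak m}}
\newcommand{\zst}{\zeta^{\star,\mathfrak m}}
\newcommand{\Imot}{I^{\mathfrak m}}
\newcommand{\Lm}{\mathbb{L}^{\mathfrak m}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{per}

\title{A short proof of the Euler $\sharp$ basis theorem,\\
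and the Hoffman $\star$ basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glanois proved that motivic Euler $\sharp$ sums with positive odd and negative
even arguments are unramified, and extracted from them a basis of the space
$\cH^1$ of motivic multiple zeta values. We give a short proof. The sums are
read off a series in two non-commuting variables, one of them idempotent, and
the symmetry $t\mapsto 1/t$ gives the Galois action on this series in closed
form. With one Euler integral, the same formula also yields the motivic two-one
formula that Glanois conjectured. Hence the motivic Hoffman $\star$ family is,
unconditionally, a basis of $\cH^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

For non-zero integers $n_i$ with signs $\epsilon_i$ and $n_p\neq1$, the
\textbf{Euler sum} of weight $\sum|n_i|$ and depth $p$ is
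\[
\zeta(n_1,\dots,n_p)=\sum_{0<k_1<\dots<k_p}
\frac{\epsilon_1^{k_1}\cdots\epsilon_p^{k_p}}{k_1^{|n_1|}\cdots k_p^{|n_p|}} .
\]
We write $\overline n$ for $-n$. Positive arguments give the
\textbf{multiple zeta values} (MZV). These numbers lift to motivic periods
$\zm(n_1,\dots,n_p)$ of mixed Tate motives over $\Z[\frac12]$, which are
defined by shuffle regularisation when $n_p=1$. Let $\cH^1$ be the $\Q$-span
of the motivic MZV. A combination of motivic Euler sums is \emph{unramified}
if it belongs to $\cH^1$.

Two variants will be considered:
\[
\zst(\mathbf n)=\sum_{\mathbf n'}\zm(\mathbf n'),\qquad
\zsh(\mathbf n)=\sum_{\mathbf n'}2^{\operatorname{depth}(\mathbf n')}\zm(\mathbf n').
\]
Here $\mathbf n'$ runs over the $2^{p-1}$ ways of merging adjacent arguments
of $\mathbf n=(n_1,\dots,n_p)$. Merging adds absolute values and multiplies
signs.

\paragraph{Main results.}
Our first purpose is a new proof of the main theorem of \cite{Gl}.

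\begin{itemize}
\item[$(i)$]
\begin{theom}[Glanois]
If each $n_i$ is positive odd or negative even, then $\zsh(n_1,\dots,n_p)$ is
unramified. A graded basis of $\cH^1$ is
\[
\mathcal B^\sharp=\bigl\{\zsh(2k_0+1,2k_1+3,\dots,2k_{p-1}+3,\overline{2k_p+2})
\ :\ p\ge0,\ k_i\ge0\bigr\}\cup\{1\},
\]
where the element with $p=0$ is read as $\zsh(\overline{2k_0+2})$.
\end{theom}
\end{itemize}

The method also proves two statements left open in \cite{Gl}. The first is
obtained there under an analytic conjecture, and the second is conjectured
there.

\begin{itemize}
\item[$(ii)$]
\begin{theom}
The elements $\zst(c_1,\dots,c_q)$ with $q\geq 0$ and $c_i\in\{2,3\}$ form a
basis of $\cH^1$.
\end{theom}
\item[$(iii)$]
\begin{theom}
Zhao's generalised two-one formula, which writes each convergent MZV$^\star$ as
an Euler $\sharp$ sum up to sign, holds for motivic periods
(Theorem~\ref{th:21}).
\end{theom}
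\end{itemize}

\noindent\textsc{Remarks}
\begin{itemize}
\item The proof of $(i)$ in \cite{Gl} derives a hybrid relation from the
octagon equation, and combines it with the shuffle and stuffle antipodes to
obtain a list of cancellation rules. These rules are then applied, case by
case, to the cuts in the coaction. Here all of this is replaced by
Proposition~\ref{prop:key}. Its proof compares two derivations on the four
residues $e_0,e_{\pm1},e_\infty$, using only the inversion $t\mapsto1/t$ and
the fact that the residues add up to zero. This fact plays the role of the
linearised octagon. The stuffle product is not needed.

\item The last step of $(i)$ is a $2$-adic triangularity argument on a level
filtration. This idea is Brown's \cite{Br1} (compare Deligne \cite{De}), and it
is the one used in \cite{Gl}. We work with Ihara's action rather than its dual
coaction, as Willwacher \cite{Wi} and Seki \cite{Se} do in their versions of
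Brown's argument.

\item For real numbers, $(iii)$ is due to Zhao \cite{Zh}. The closest work to
ours is that of Hirose and Sato \cite{HS}. They rewrite Zhao's formula with
words in two signs and the forms $\omega_{ab}$ of \S\ref{ss:words}, and explain
it as the invariance of iterated beta integrals under a shift of the exponents
by $\frac12$. That encoding and that shift are their ideas, and the real
identity of Appendix~\ref{app} is a regularised form of a case of their
theorem. We prove it directly by the classical Euler transform (see \cite{DR}).
The decomposition of a word into alternating blocks is Charlton's \cite{Ch}.
What we add is the formula for the Galois action and its motivic consequences.

\item The real Hoffman $\star$ family was conjectured to be a basis in
\cite{IKOO}. It is deduced in \cite{HHZ}, from $(i)$ and Zhao's formula, that
it spans the real MZV. That $(i)$ and $(iii)$ imply $(ii)$ is noted in
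\cite{Gl} and \cite{HHZ}. We know of no earlier proof of $(iii)$.

\item As in \cite{Gl}, Section~\ref{s:sharp} quotes Brown's theorem to pass
from periods of $\MT(\Z)$ to motivic MZV. Section~\ref{s:star} makes this
quotation unnecessary. Thus $(i)$--$(iii)$ depend neither on Brown's theorem
nor on Zagier's evaluation \cite{Za} of $\zeta(2,\dots,2,3,2,\dots,2)$. For a
recent non-motivic proof that the usual Hoffman family spans the MZV, see
\cite{Hi}.
\end{itemize}

\paragraph{Contents.}
Section~\ref{s:back} states the standard facts that we use.
Section~\ref{s:def} introduces the generating series and computes the Galois
action on it. Section~\ref{s:sharp} completes the proof of $(i)$.
Section~\ref{s:star} proves $(ii)$ and $(iii)$, with the analytic computation
deferred to Appendix~\ref{app}.

\section{Motivic background}\label{s:back}

We refer to \cite[\S\S 2--6]{DG}, \cite[\S\S 2--3]{Br1} and \cite{Br2} for the
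material of this section.

\subsection{Motivic periods and derivations}

Let $\cP=\bigoplus_{n\ge0}\cP_n$ be the weight-graded algebra of effective
motivic periods of $\MT(\Z[\frac12])$. Let $\per:\cP\to\mathbb C$ be the period
map, and $\Lm\in\cP_1$ the motivic $2i\pi$. The unipotent motivic Galois group
$\mathcal U$ has a free Lie algebra with one generator in each odd degree
$m\geq1$. We fix such generators. They act on $\cP$ by derivations
\[
\delta_m:\cP_n\longrightarrow\cP_{n-m}.
\]
In particular $\delta_m$ takes rational values on $\cP_m$. There is an
isomorphism $\cP\cong\Q\langle f_1,f_3,f_5,\dots\rangle\otimes\Q[\Lm]$ under
which $\delta_m$ removes an initial letter $f_m$ and kills the other words. We
use the following facts.

\begin{itemize}
\item[(a)] \emph{Depth one.} For $n\ge2$ we have
$\zm(\overline n)=(2^{1-n}-1)\zm(n)$, and $\delta_m\zm(n)=0$ if $m\ne n$. For
every odd $m$ we have $\delta_m\zm(\overline m)\neq0$.

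\item[(b)] \emph{Upper bound.} The dimension of $\cH^1_n$ is at most the number
of compositions of $n$ into parts $2$ and $3$.

\item[(c)] \emph{Descent.} If
$\delta_1\delta_{m_1}\cdots\delta_{m_k}x=0$ for all $k\ge0$ and all $m_i$, then
$x$ does not involve $f_1$, that is, $x$ is a motivic period of $\MT(\Z)$.

\item[(d)] \emph{Lifting.} If $x\in\cP_n$ satisfies $\per x=0$ and
$\delta_mx=0$ for all $m<n$, then $x=0$. Indeed, for even $n$ it lies in
$\Q(\Lm)^n$. For odd $n$ it is a rational combination of $(\Lm)^n$ and
$\zm(\overline n)$, whose periods are non-zero, one imaginary and one real.
\end{itemize}

\subsection{Motivic iterated integrals}

Let $S$ be $\{0,1,-1,\infty\}$ or $\{0,1,\infty\}$. As base points on
$\mathbb P^1\setminus S$ we take the tangent vectors $\pm1$ at each $s\in S$,
in the local parameter $t-s$ or $1/t$. De Rham paths between any two of them
are the group-like elements of
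\[
A=\Q\langle\langle e_s:s\in S\rangle\rangle\big/\bigl(\textstyle\sum_{s\in S}e_s\bigr).
\]
Put $\omega_s=dt/(t-s)$. The straight path from $0$ to $1$ gives the series
\[
\Phi_1=\sum_{n\geq0}\ \sum_{s_1,\dots,s_n\neq\infty}
\Imot(0;\omega_{s_1}\cdots\omega_{s_n};1)\,e_{s_1}\cdots e_{s_n},
\qquad \Imot(0;\omega_0;1)=\Imot(0;\omega_1;1)=0 .
\]
For the first choice of $S$, the homography $t\mapsto-t$ carries this path to a
path from $0$ to $-1$. Its series $\Phi_{-1}$ is $\Phi_1$ with $e_1$ and
$e_{-1}$ exchanged. For the second choice, $t\mapsto t/(t-1)$ gives in the same
way $\Phi_\infty$, which is $\Phi_1$ with $e_1$ and $e_\infty$ exchanged.

With $\eta_i=\epsilon_i\cdots\epsilon_p$, the motivic Euler sums are
\begin{equation}\label{eq:ii}
\zm(n_1,\dots,n_p)=(-1)^p\,\Imot\bigl(0;\omega_{\eta_1}\omega_0^{|n_1|-1}\cdots
\omega_{\eta_p}\omega_0^{|n_p|-1};1\bigr).
\end{equation}
By linearity, $\zst$ is obtained by replacing $\omega_{\eta_i}$ with
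$\omega_{\eta_i}-\omega_0$ for $i\ge2$. Likewise, $\zsh$ is obtained by
replacing $\omega_{\eta_1}$ with $2\omega_{\eta_1}$, and $\omega_{\eta_i}$ with
$2\omega_{\eta_i}-\omega_0$ for $i\ge2$. The shuffle product gives, for
$a,b\in\{\pm1\}$ and $n\geq1$,
\begin{equation}\label{eq:depth1}
\Imot(0;\omega_0^n;b)=0,\qquad
\Imot(0;\omega_0^i\,\omega_a\,\omega_0^j;b)
=(-1)^{i+1}\binom{i+j}{j}\zm\bigl(ab\,(i+j+1)\bigr).
\end{equation}

\paragraph{Galois action.}
The group $\mathcal U$ acts on the de Rham fundamental groupoid
\cite[\S\S4--5]{DG}. The action respects composition, and commutes with the
homographies that permute the base points. It fixes $e_s$ at the base points
above $s$. It also fixes the canonical path between two opposite tangent
vectors, because $-1$ is a root of unity.

Fix $\delta=\delta_m$. Let $\psi_{s,s'}\in A$ be the effect of $\delta$ on the
canonical path $1$ from $s$ to $s'$. It is homogeneous of degree $m$, and for a
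homography $\iota$ as above,
\begin{equation}\label{eq:cocycle}
\psi_{s,s'}+\psi_{s',s''}=\psi_{s,s''},\qquad
\iota(\psi_{s,s'})=\psi_{\iota s,\iota s'} .
\end{equation}
On loops based at $0$, $\delta$ acts by a derivation $D$ of $A$. Composing with
the canonical path from $0$ to $s$ gives Ihara's formulas
\begin{equation}\label{eq:ihara}
D e_s=[\psi_{0,s},e_s]\quad(s\in S),\qquad
\delta\Phi_s=D\Phi_s+\Phi_s\psi_{0,s}.
\end{equation}
Here, and below, $\delta$ is applied to the coefficients of a series. These
formulas are dual to Goncharov's coaction \cite{Go}. The first one includes
$s=\infty$, so applying $D$ to $\sum e_s=0$ gives
\begin{equation}\label{eq:special}
\sum_{s\in S}[\psi_{0,s},e_s]=0 .
\end{equation}

\section{Definitions and the Galois action on $\sharp$ sums}\label{s:def}

\subsection{Words of signs}\label{ss:words}

We identify the signs $\pm$ with $\pm1$. Let $R$ be the $\Q$-algebra freely
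generated by an element $M$ and an idempotent $E_+$, completed for the degree
in $M$. Put
\[
E_-=1-E_+,\qquad T=E_+-E_-,\qquad N_a=E_aME_a,\qquad N=N_++N_- .
\]
Then $T^2=1$ and $M+TMT=2N$. The degree $n$ part of $R$ has the basis
$E_{a_0}ME_{a_1}\cdots ME_{a_n}$, indexed by the words $a_0\cdots a_n$ of
signs. For a series $X$, we write $X(a_0\cdots a_n)$ for the corresponding
coefficient and $X_n$ for the part of degree $n$.

Take $S=\{0,\pm1,\infty\}$. Define a homomorphism $\rho^\sharp:A\to R$ and a
series $F$ by
\[
\rho^\sharp(e_0)=-M,\quad \rho^\sharp(e_{\pm1})=2N_\pm,\quad
\rho^\sharp(e_\infty)=-TMT,\qquad
F=\rho^\sharp(\Phi_1)E_++\rho^\sharp(\Phi_{-1})E_- .
\]
In other words, with $\omega_{aa}=2\omega_a-\omega_0$ and
$\omega_{a,-a}=-\omega_0$,
\begin{equation}\label{eq:F}
F(a_0\cdots a_n)=\Imot(0;\omega_{a_0a_1}\omega_{a_1a_2}\cdots\omega_{a_{n-1}a_n};a_n).
\end{equation}
For a non-empty word $w$ put
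\[
Z(w)=F({+}w)-F({-}w),
\]
where ${\pm}w$ is $w$ with the letter $\pm$ added in front. Put
$Z(\emptyset)=1$.

A \emph{repeat} in a word is a pair of equal adjacent letters. Cutting a word
in the middle of each repeat splits it into alternating blocks. If these have
lengths $l_1,\dots,l_p$, put
\[
\mathbf n(w)=\bigl((-1)^{l_1-1}l_1,\dots,(-1)^{l_p-1}l_p\bigr).
\]
This is a bijection from the words ending in $+$ to the non-empty sequences of
positive odd and negative even integers.

\begin{lemm}\label{lem:dict}
If $w=a_1\cdots a_n$ ends in $+$, then $Z(w)=(-1)^na_1\,\zsh(\mathbf n(w))$.
\end{lemm}
\begin{proof}
Since $\omega_{+a}-\omega_{-a}=2a\,\omega_a$ (the forms on the left have two
indices), we have
\[
Z(w)=a_1\,\Imot(0;2\omega_{a_1}\,\omega_{a_1a_2}\cdots\omega_{a_{n-1}a_n};1).
\]
Let $\eta_i$ be the first letter of the $i$-th block, and $\eta_{p+1}=+$. The
block ends with $\eta_{i+1}$, so $\eta_i\eta_{i+1}=(-1)^{l_i-1}$. It contributes
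$(2\omega_{\eta_i}-\omega_0)(-\omega_0)^{l_i-1}$ if $i\geq2$, and
$2\omega_{\eta_1}(-\omega_0)^{l_1-1}$ if $i=1$. Now compare with \eqref{eq:ii}.
\end{proof}

\subsection{The Galois action}

For $\psi\in R$, let $D_\psi$ be the derivation of $R$ with
\[
D_\psi M=0,\qquad D_\psi E_a=[\psi,E_a].
\]
Equivalently, $D_\psi-\ad\psi$ kills $E_\pm$ and sends $M$ to $[M,\psi]$.

We fix $\delta=\delta_m$. The next lemma will be used for both choices of $S$.

\begin{lemm}\label{lem:formal}
Let $\rho:A\to R$ be a graded homomorphism, and write $\psi_s=\rho(\psi_{0,s})$.
Let $s_+=1$, and $s_-=-1$ or $\infty$ according to the choice of $S$. Put
\[
X=\sum_a\rho(\Phi_{s_a})E_a,\qquad \psi=\sum_a\psi_{s_a}E_a=\delta X_m .
\]
If $D_\psi\rho(e_s)=[\psi_s,\rho(e_s)]$ for all $s\in S$, then
$\delta X=D_\psi X+X\psi$.
\end{lemm}
\begin{proof}
The hypothesis says that $D_\psi\rho=\rho D$. By \eqref{eq:ihara},
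\[
\delta X-D_\psi X=\sum_a\rho(\Phi_{s_a})\bigl(\psi E_a-[\psi,E_a]\bigr)
=\sum_a\rho(\Phi_{s_a})E_a\psi=X\psi. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
With $\psi=\delta F_m\in R$, we have
\[
\delta F=D_\psi F+F\psi\qquad\text{and}\qquad E_a[M,\psi]E_a=0\quad(a=\pm).
\]
\end{prop}
\begin{proof}
Use the notation of Lemma~\ref{lem:formal} with $\rho=\rho^\sharp$, and put
\[
\Delta_s=D_\psi\rho(e_s)-[\psi_s,\rho(e_s)] .
\]
We show that the four $\Delta_s$ vanish. Clearly $\Delta_0=0$.

The inversion $t\mapsto1/t$ exchanges $e_0$ and $e_\infty$ and fixes
$e_{\pm1}$. So $\rho$ turns it into conjugation by $T$, and \eqref{eq:cocycle}
gives
\[
\psi_a-T\psi_aT=\psi_\infty\qquad(a=\pm1).
\]
Hence $\psi_1-\psi_{-1}$ commutes with $T$. Therefore
$\psi-\psi_a=(\psi_{-a}-\psi_a)E_{-a}$ lies in $E_{-a}RE_{-a}$, and so it
commutes with $T$ and with $N_a$.

The commutation with $T$ gives
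$D_\psi T=[\psi_a,T]=\psi_\infty T=-T\psi_\infty$. Thus
$D_\psi(TMT)=[\psi_\infty,TMT]$, that is, $\Delta_\infty=0$. The commutation
with $N_a$ gives
\[
\Delta_a=2(D_\psi-\ad\psi)N_a=2E_a[M,\psi]E_a .
\]
By \eqref{eq:special} the four $\Delta_s$ add up to zero, so
$\Delta_1+\Delta_{-1}=0$. Multiplying by $E_a$ gives $\Delta_a=0$. Both
assertions follow.
\end{proof}

On coefficients, the second assertion reads
\begin{equation}\label{eq:cyc}
\psi(a\,v)=\psi(v\,a)\qquad\text{for every sign $a$ and word $v$ of length $m$.}
\end{equation}
The first one gives the following formula.

\begin{coro}\label{cor:dZ}
Let $w=a_1\cdots a_n$ with $n>m$, and set $a_0=-a_m$. Let
$v_i=a_i\cdots a_{i+m}$, and let $w_i$ be $w$ with the letters
$a_{i+1},\dots,a_{i+m}$ deleted. Then
\begin{equation}\label{eq:dZ}
\delta Z(w)=\sum_{\substack{0\le i<n-m\\ a_i\ne a_{i+m+1}}}
\bigl(\psi(v_{i+1})-\psi(v_i)\bigr)\,Z(w_i).
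\end{equation}
\end{coro}
\begin{proof}
Write the proposition as $\delta F=\psi F+(D_\psi-\ad\psi)F$. For a sign $b$,
the coefficient of the word $bw$ is
\begin{align*}
\delta F(bw)={}&\psi(b\,a_1\cdots a_m)\bigl(F(a_mw_0)-F(bw_0)\bigr)+\psi(v_1)F(bw_0)\\
&+\sum_{1\le i<n-m}\bigl(\psi(v_{i+1})-\psi(v_i)\bigr)F(bw_i).
\end{align*}
Multiply by $b$ and sum over $b=\pm$. In the first term only $b=-a_m$
contributes, and it gives $-\psi(v_0)Z(w_0)$. We obtain \eqref{eq:dZ} with the
sum taken over all $0\le i<n-m$. The terms with $a_i=a_{i+m+1}$ vanish by
\eqref{eq:cyc}.
\end{proof}

\section{Unramified Euler $\sharp$ sums}\label{s:sharp}

\begin{theo}\label{th:unram}
If each $n_i$ is positive odd or negative even, then $\zsh(n_1,\dots,n_p)$ is
an effective motivic period of $\MT(\Z)$ and belongs to $\cH^1$. The case
$n_p=1$ is included.
\end{theo}

\begin{theo}\label{th:basis}
The family $\mathcal B^\sharp$ is a basis of $\cH^1$. A motivic MZV of depth at
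most $d$ is a combination of the elements of $\mathcal B^\sharp$ of the same
weight with $p\le d$.
\end{theo}

Write $\two$ for the word ${-}{+}$ and $\three$ for the word ${-}{-}{+}$. A
\emph{Hoffman word} is a concatenation of copies of $\two$ and $\three$,
possibly empty. So a non-empty word is a Hoffman word if and only if it begins
with $-$, ends with $+$, and contains neither ${+}{+}$ nor ${-}{-}{-}$. Its
\emph{level} is its number of repeats, that is, its number of factors $\three$.
For $p\ge1$ and $k\geq1$,
\begin{equation}\label{eq:hoff}
\mathbf n(\two^{k_0}\three\,\two^{k_1}\cdots\three\,\two^{k_p})
=(2k_0+1,2k_1+3,\dots,2k_{p-1}+3,\overline{2k_p+2}),\qquad
\mathbf n(\two^{k})=(\overline{2k}).
\end{equation}
By Lemma~\ref{lem:dict}, $\mathcal B^\sharp$ is, up to signs, the family of the
$Z(w)$ for the Hoffman words $w$.

\subsection{Level graded action}

Let $\Z_{(2)}$ be the ring of rationals with odd denominator. For
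$m=2r+1\ge3$, we rescale $\delta_m$ so that
$\delta_m\zm(\overline m)=1/(4r)$, which is possible by (a). For $g,h\geq0$
with $g+h+1=r$, put
\[
\lambda_{g,h}=\frac1{2r}\binom{2r}{2h+1}=\frac1{2h+1}\binom{2r-1}{2h}\in\Z_{(2)} .
\]
Note that $\lambda_{0,h}=1$. We extend $Z$ linearly to combinations of words.

\begin{lemm}\label{lem:level}
Let $m=2r+1\geq3$, and let $w$ be a Hoffman word of length $n$ and level
$\ell$. Then $\delta_mZ(w)=Z(\partial_mw)$, where $\partial_mw$ is a
combination of Hoffman words of length $n-m$ of the form
\[
\partial_mw=\sum_{\substack{w=u\,\two^g\three\,\two^h\\ g+h+1=r}}\lambda_{g,h}\,u\ +\ x\ +\ y .
\]
Here $x$ has coefficients in $2\Z_{(2)}$ and involves only words of level
$\ell-1$, and $y$ involves only words of level less than $\ell-1$.
\end{lemm}
\begin{proof}
We first evaluate $\psi(v)=\delta_mF(v)$ on some words $v$ of length $m+1$,
using \eqref{eq:F} and \eqref{eq:depth1}. If $v$ has no repeat, then
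$\psi(v)=0$. Suppose that $v$ has a single repeat, of type ${-}{-}$, followed
by $j$ further letters. Then $v$ begins and ends with the sign $(-1)^{j+1}$,
and
\[
\psi(v)=2(-1)^{j+1}\binom{2r}{j}\,\delta_m\zm\bigl((-1)^jm\bigr).
\]
\begin{itemize}
\item If $v$ ends with $-$, then (a) gives
$\psi(v)=\binom{2r}{j}\frac{4^r}{2r(4^r-1)}$. This lies in $2\Z_{(2)}$, since
$2r<4^r$.
\item If $v$ ends with $+$, then $v={+}\two^g\three\,\two^h$ with $j=2h+1$ and
$g+h+1=r$. In this case $\psi(v)=\lambda_{g,h}$, and we call $v$ \emph{heavy}.
\end{itemize}

If $n<m$, there is nothing to prove. If $n=m$, then $\ell$ is odd, and
\eqref{eq:cyc} gives
\[
\delta_mZ(w)=\bigl(\psi({+}w)-\psi(w{-})\bigr)Z(\emptyset).
\]
For $\ell>1$ this is a term $y$. For $\ell=1$, the word ${+}w$ is heavy and
$\psi(w{-})\in2\Z_{(2)}$, as required.

Now let $n>m$, and consider an index $i$ in \eqref{eq:dZ}. If $i\ge1$, the
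deletion joins two different letters, so $w_i$ is a Hoffman word. If $i=0$,
then $a_m=a_{m+1}$. So both are $-$, we have $a_0=+$, and $w_0$ is again a
Hoffman word. In both cases the level drops by the number of repeats in
$a_i\cdots a_{i+m+1}$. This number is odd, because $m+1$ is even and
$a_i\ne a_{i+m+1}$. Let $I$ be the set of indices for which it is $1$. The
other indices contribute to $y$.

For $i\in I$, the words $v_i$ and $v_{i+1}$ have at most one repeat, of type
${-}{-}$. Those that are not heavy contribute to $x$. It remains to collect the
contributions of each heavy $v_i$, for $0\le i\le n-m$.

If $v_i$ is heavy, then $a_i=a_{i+m}=+$. Hence $i\ge2$ and $a_{i-1}=-$. So
$i-1\in I$, which gives the term $\psi(v_i)\,w_{i-1}$.
\begin{itemize}
\item If $i<n-m$, then also $a_{i+m+1}=-$. So $i\in I$, which gives the term
$-\psi(v_i)\,w_i$. Since $w_{i-1}=w_i$, the two terms cancel.
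\item If $i=n-m$, then $v_i$ is heavy exactly when
$w=u\,\two^g\three\,\two^h$ with $u$ a Hoffman word and $g+h+1=r$. Then
$w_{i-1}=u$, and the term is $\lambda_{g,h}\,u$. \qedhere
\end{itemize}
\end{proof}

\noindent\texttt{Example:} For $w=\two\three$ we have $Z(w)=\zsh(3,\overline2)$.
The formulas above give $\delta_3Z(w)=-3\,\zm(2)\,\delta_3\zm(3)$ and
$\delta_5Z(w)=(-\frac{15}2+12)\,\delta_5\zm(5)$. This agrees with
$\zeta^\sharp(3,\overline2)=\frac92\zeta(5)-3\zeta(2)\zeta(3)$.

\subsection{Proofs of Theorems \ref{th:unram} and \ref{th:basis}}

\begin{proof}[Proof of Theorem~\ref{th:unram}]
By Proposition~\ref{prop:key}, the span of the coefficients of $F$ is stable
under every $\delta_m$. We have $F_1=0$, because
$\Imot(0;\omega_0;a)=\Imot(0;\omega_a;a)=0$. So $\psi=0$ for $m=1$, and the
same proposition gives $\delta_1F=0$. By (c), the coefficients of $F$ are
motivic periods of $\MT(\Z)$.

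They are integrals along real paths, hence invariant under the real Frobenius.
Brown's theorem \cite{Br1} states that $\cH^1$ is the space of all effective
Frobenius-invariant motivic periods of $\MT(\Z)$. So they lie in $\cH^1$
(Proposition~\ref{prop:FG} proves this again, without Brown's theorem). We
conclude by Lemma~\ref{lem:dict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
Let $\xi=\sum\xi(w)\,w$ be a non-zero rational combination of Hoffman words of
the same length. Its \emph{top level} $\ell$ is the largest level that occurs
in it. Extend $\partial_m$ linearly.
\begin{center}
\texttt{Claim}: if $\ell\ge1$, then some $\partial_m\xi$ is non-zero, with top
level $\ell-1$.
\end{center}
Rescale $\xi$ so that its coefficients in level $\ell$ are integers, not all
even. Among the words of level $\ell$ with an odd coefficient, choose one of the
form $u\,\three\,\two^h$ with $h$ minimal. Take $m=2h+3$. By
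Lemma~\ref{lem:level}, $\partial_m\xi$ involves only levels at most $\ell-1$,
and its coefficient of $u$ is congruent modulo $2\Z_{(2)}$ to
\[
\sum_{g=0}^h\lambda_{g,h-g}\ \xi(u\,\two^g\three\,\two^{h-g}).
\]
The term $g=0$ is odd. The others lie in $2\Z_{(2)}$ by the minimality of $h$.
This proves the claim.

Applying the claim $\ell$ times, we find a product of $\ell$ derivations that
sends $Z(\xi)$ to a non-zero multiple of some $Z(\two^k)$. This element is $1$
for $k=0$ and $-2\zm(\overline{2k})$ for $k\geq1$, so it is non-zero. Hence
$Z(\xi)\ne0$, and $\mathcal B^\sharp$ is linearly independent. It lies in
$\cH^1$ by Theorem~\ref{th:unram}, so it is a basis by (b).

Finally, each $\delta_m$ lowers the depth of a motivic MZV. This follows from
\eqref{eq:ihara}, since $\psi_{0,1}$ has no term $e_0^m$. So if $Z(\xi)$ has
depth at most $d$, it is killed by every product of more than $d$ derivations.
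This forces $\ell\le d$.
\end{proof}

\section{Motivic two-one formula and Hoffman $\star$ basis}\label{s:star}

\begin{theo}\label{th:21}
Let $c_1,\dots,c_q\ge1$ with $c_q\ge2$. Let $w$ be the word
$(-)^{c_1-1}{+}\cdots(-)^{c_q-1}{+}$. Then
\[
\zst(c_1,\dots,c_q)=\pm\,\zsh(\mathbf n(w)),
\]
with the sign $+$ if $c_1=1$ and the sign $-$ otherwise.
\end{theo}

This is the identity of \cite[Conjecture 6.1]{Gl}, written in terms of blocks
and with the sign of Zhao's theorem. For instance,
$\zst(1,6)=\zsh(\overline2,1,1,1,\overline2)$ and
$\zst(2,2,3,3,2)=-\zsh(5,3,\overline4)$. By \eqref{eq:hoff} and
Theorem~\ref{th:basis}, it implies:

\begin{coro}\label{cor:star}
The elements $\zst(c_1,\dots,c_q)$ with $c_i\in\{2,3\}$ are, up to sign, the
elements of $\mathcal B^\sharp$. They form a basis of $\cH^1$.
\end{coro}

\subsection{The $\star$ series}

Take $S=\{0,1,\infty\}$ and define
\[
\rho^\star(e_0)=-M,\quad\rho^\star(e_1)=E_+M,\quad\rho^\star(e_\infty)=E_-M,\qquad
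G=\rho^\star(\Phi_1)E_++\rho^\star(\Phi_\infty)E_- .
\]
The coefficients of $G$ lie in $\cH^1$. With $\theta_+=\omega_1-\omega_0$ and
$\theta_-=-\omega_0$, we have
\begin{equation}\label{eq:G}
G(a_0\cdots a_{n-1}{+})=\Imot(0;\theta_{a_0}\cdots\theta_{a_{n-1}};1).
\end{equation}

\begin{prop}\label{prop:FG}
Let $\beta(z)=\exp\bigl(\sum_{n\ge2}\frac{2^n-2}{n}\zm(n)z^n\bigr)$. Then
\begin{equation}\label{eq:FG}
\beta(M)\,F=G\,\beta(N).
\end{equation}
In particular, all the coefficients of $F$ lie in $\cH^1$.
\end{prop}
\begin{proof}
Put $F'=\beta(M)F\beta(N)^{-1}$. We show that, for every $\delta=\delta_m$,
both $X=G$ and $X=F'$ satisfy
\begin{equation}\label{eq:rec}
\delta X=D_\chi X+X\chi,\qquad\text{where }\chi=\delta X_m .
\end{equation}

For $G$ we use Lemma~\ref{lem:formal}. Put $\chi_a=\rho^\star(\psi_{0,s_a})$,
so that $\chi=\sum_a\chi_aE_a$. Relation \eqref{eq:special} reads
$\chi M=\sum_aE_aM\chi_a$, whence $E_a\chi M=E_aM\chi_a$. Therefore
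\[
D_\chi(E_aM)=\chi E_aM-E_a\chi M=[\chi_a,E_aM],
\]
which is the hypothesis of the lemma (the case $s=0$ is trivial).

For $F'$, fact (a) gives $\delta\beta(z)=\kappa z^m\beta(z)$ with
$\kappa\in\Q$. Let $\psi=\delta F_m$. Proposition~\ref{prop:key} gives
$\delta F=D_\psi F+F\psi$ and $D_\psi N=[\psi,N]$. As $D_\psi M=0$, it follows
that $\beta(M)(\delta F)\beta(N)^{-1}=D_\psi F'+F'\psi$. Hence
\[
\delta F'=D_\psi F'+F'\psi+\kappa M^mF'-\kappa F'N^m .
\]
In degree $m$ this gives $\chi=\psi+\kappa M^m-\kappa N^m$. Since
$D_{M^m}=\ad M^m$ and $D_{N^m}=0$, the right-hand side equals
$D_\chi F'+F'\chi$.

We now prove $F'_n=G_n$ by induction on $n$. Both equal $1$ for $n=0$. For
$m<n$, equation \eqref{eq:rec} expresses $\delta_mX_n$ in terms of $X_m$ and
$X_{n-m}$. So $\delta_m(F'_n-G_n)=0$. By Lemma~\ref{lem:real} below,
$\per(F'_n-G_n)=0$. Hence $F'_n=G_n$ by (d).
\end{proof}

\subsection{Proof of Theorem \ref{th:21}}

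Write $w=a_1\cdots a_n$, and apply $X\mapsto X({+}w)-X({-}w)$ to
\eqref{eq:FG}. This linear form kills every series $MX$, so the left-hand side
gives $Z(w)$. It also kills every series $XN$, because $a_{n-1}\neq a_n$. By
\eqref{eq:G} and \eqref{eq:ii}, we obtain
\[
Z(w)=G({+}w)-G({-}w)=\Imot(0;\omega_1\theta_{a_1}\cdots\theta_{a_{n-1}};1)
=(-1)^n\zst(c_1,\dots,c_q).
\]
The theorem follows from Lemma~\ref{lem:dict}, since $a_1=+$ exactly when
$c_1=1$. \qed

\appendix
\section{An Euler transform}\label{app}

In this appendix $F$, $G$, $\Phi_1$ and $\beta$ denote the images of these
series under $\per$. The Taylor series of $\log\Gamma$ and the duplication
formula give
\[
\beta(z)=\frac{\Gamma(1-2z)}{\Gamma(1-z)^2}
=\frac{4^{-z}}{\pi}\,\mathrm B\bigl(\tfrac12,\tfrac12-z\bigr),
\]
where $\mathrm B$ is Euler's beta function.

\begin{lemm}\label{lem:real}
The real series satisfy $\beta(M)F=G\beta(N)$.
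\end{lemm}
\begin{proof}
We truncate $R$ in an arbitrary degree and extend scalars to $\mathbb R$. The
algebra is then finite-dimensional, and $M$, $N$ are nilpotent. The exchange of
$E_+$ and $E_-$ fixes $M$, $N$, $F$ and $G$. So it suffices to prove the
identity multiplied on the right by $E=E_+$. Note that $E$ commutes with $N$.

\medskip\noindent\emph{Two differential equations.}
For $\rho=\rho^\sharp$ and $\rho=\rho^\star$, let $Y^\sharp(t)$ and
$Y^\star(t)$ be the image under $\rho$ of the series of iterated integrals from
$0$ to $t\in(0,1)$. Each satisfies $dY=Y\sum_{s\neq\infty}\rho(e_s)\omega_s$,
and has the usual local forms
\begin{equation}\label{eq:local}
Y(t)=t^{-M}H_0(t)=\rho(\Phi_1)\,(1-t)^{\rho(e_1)}H_1(t).
\end{equation}
Here $H_0$ is holomorphic for $|t|<1$, $H_1$ is holomorphic near $1$, and
$H_0(0)=H_1(1)=1$.

We regard both as functions of $u>1$. In $Y^\sharp$ we substitute
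$u=(1+t)^2/4t$, and in $Y^\star$ we substitute $u=1/t$. These substitutions
give, respectively,
\[
\omega_{++}=\frac{du}{u-1},\quad\omega_{--}=\frac{du}{u},\quad
\omega_{+-}=\omega_{-+}=\frac{du}{\sqrt{u(u-1)}};\qquad
\theta_+=\frac{du}{u-1},\quad\theta_-=\frac{du}u .
\]
With $(u-E)^\alpha=(u-1)^\alpha E_++u^\alpha E_-$, the equations become
\[
\frac{dY^\sharp}{du}=Y^\sharp(u-E)^{-1/2}M(u-E)^{-1/2},\qquad
\frac{dY^\star}{du}=Y^\star(u-E)^{-1}M .
\]
Put $W_{1/2}=4^{-M}Y^\sharp(u-E)^{-1/2}$ and $W_1=Y^\star(u-E)^{-1}$. Then, for
$\nu=\frac12$ and $\nu=1$,
\begin{equation}\label{eq:okubo}
\frac{dW_\nu}{du}\,(u-E)=W_\nu\,(M-\nu).
\end{equation}

\medskip\noindent\emph{Comparison at infinity.}
In the first substitution, $t=u^{-1}\bigl(1+\sqrt{1-1/u}\,\bigr)^{-2}$. This is
holomorphic in $1/u$ on the unit disc, where $|t|<1$. So \eqref{eq:local} gives
expansions
\[
W_\nu=u^{M-\nu}\sum_{k\ge0}C_{\nu,k}\,u^{-k},\qquad C_{\nu,0}=1,
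\]
which converge for $u>1$. Equation \eqref{eq:okubo} becomes
\[
(k-\ad M)\,C_{\nu,k}=(\nu+k-1-M)\,C_{\nu,k-1}E\qquad(k\geq1).
\]
The operator $k-\ad M$ is invertible, and it commutes with left multiplication
by $M$. Hence $C_{\nu,k}=(\nu-M)_k\,C_k$, where $(z)_k=z(z+1)\cdots(z+k-1)$ and
$C_k$ does not depend on $\nu$.

Consider the Euler transform
$\mathcal Ef(u)=\int_u^\infty f(v)(v-u)^{-1/2}\,dv$. For $u>c$ and
$\alpha>\frac12$,
\begin{equation}\label{eq:beta}
\mathcal E\,(u-c)^{-\alpha}=\mathrm B\bigl(\tfrac12,\alpha-\tfrac12\bigr)(u-c)^{1/2-\alpha}.
\end{equation}
By differentiation in $\alpha$, this remains true when a nilpotent element is
added to $\alpha$. The power series in $W_1(v)$ converges uniformly for
$v\ge u>1$, so we may transform it term by term. Since
$\mathrm B(\frac12,k+\frac12-z)\,(1-z)_k=\mathrm B(\frac12,\frac12-z)\,(\frac12-z)_k$,
we obtain
\begin{equation}\label{eq:euler}
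\mathcal EW_1=\mathrm B\bigl(\tfrac12,\tfrac12-M\bigr)\,W_{1/2}.
\end{equation}

\medskip\noindent\emph{Comparison at $u=1$.}
We have $(EM)^kE=N_+^kE=EN^k$ for all $k\geq0$. In the first substitution,
$(1-t)^2=4t(u-1)$. So \eqref{eq:local} gives
\[
W_1E=GE\,(u-1)^{N-1}+r_1(u),\qquad
W_{1/2}E=4^{-M}FE\,4^N(u-1)^{N-1/2}+r_{1/2}(u).
\]
As $u\to1$, both remainders are bounded by a power of $|\log(u-1)|$, and hence
are $O((u-1)^{-1/4})$. Moreover $r_1(u)=O(u^{-3/4})$ as $u\to\infty$. Splitting
the integral at $v=u+1$ and using $v-1\geq v-u$, we see that $\mathcal Er_1$
stays bounded as $u\to1$.

Multiply \eqref{eq:euler} on the right by $E\,(u-1)^{1/2-N}$ and let $u\to1$.
The remainders disappear, and \eqref{eq:beta} with $c=1$ leaves
\[
GE\ \mathrm B\bigl(\tfrac12,\tfrac12-N\bigr)
=\mathrm B\bigl(\tfrac12,\tfrac12-M\bigr)\,4^{-M}FE\,4^N .
\]
Multiplying on the right by $4^{-N}/\pi$ gives $G\beta(N)E=\beta(M)FE$.
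\end{proof}

\end{document}
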